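\documentclass[prd,a4paper,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\eq#1{{Eq.~(\ref{#1})}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\BR}{\mbox{BR}}
\newcommand{\B}{{\cal B}}

\begin{document}

\title{Dark sectors, experimental cuts and the Grossman-Nir bound in the rare decays
$K^+\to\pi^+\nu\bar\nu$ and $K_L\to\pi^0\nu\bar\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We derive a form of the Grossman-Nir bound that the different kinematic cuts of
NA62 and KOTO cannot weaken. It is obtained by weighting the $K_L$ events with an explicit
function of the pion transverse momentum. It keeps the coefficient 4.3 and holds for every
invisible sector produced at first order by a $\Delta I=1/2$ interaction, including particles
hidden in the regions that NA62 masks. Its differential version is the strongest possible.
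The latest NA62 result limits the weighted branching ratio to $5.2\times10^{-10}$. We also find
how far the cuts, taken to be sharp, can weaken the unweighted bound. For any number of dark
fermions lighter than 120 MeV, produced through a massless dark photon, the factor is at most
1.21. For transverse momenta above 146 MeV, the largest factor attainable without a peak in
the missing mass is 1.90.
\end{abstract}
\maketitle

\section{Introduction}

The rare decays $K^+\to\pi^+\nu\bar\nu$ and $K_L\to\pi^0\nu\bar\nu$ are tied together by isospin.
In the standard model (SM), and in most of its extensions, they obey the Grossman-Nir (GN)
bound~\cite{GN}
\be
\BR(K_L\to\pi^0\nu\bar\nu)\le 4.3\;\BR(K^+\to\pi^+\nu\bar\nu)\,. \label{GN}
\ee
The experiments cannot tell neutrinos from the light states of a dark sector, and they select
different parts of the phase space. The numbers they report can therefore violate \eq{GN} even
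when the widths satisfy it.

Fuyuto, Hou and Kohda~\cite{FHK} noticed this for a particle whose mass falls in the region masked
by NA62. Fabbrichesi and Gabrielli~\cite{FG} extended the idea to the three-body decay into dark
fermions $Q$ mediated by a massless dark photon. They found a $\BR(K_L\to\pi^0Q\bar Q)$ reaching
$3\times10^{-9}$ for $m_Q$ up to 120 MeV, and argued that the cuts weaken the GN bound whenever the
intermediate state is light. Later work has studied the acceptances and the distribution of the
pion transverse momentum $p_T$ one model at a time~\cite{Kitahara,Liao,HKP,Mescia}. It has also
produced models in which the widths themselves violate \eq{GN}~\cite{HKP,He1,He2,ZZZ,GPT}. To our
knowledge, no inequality has been given that relates the two measured signals for an arbitrary
missing-mass spectrum. The obstacle is that KOTO does not measure the missing mass~\cite{KS}.

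The way around this obstacle is easiest to see in the worst case, that of an invisible particle
degenerate with the $\pi^0$. It gives no events in the NA62 signal regions. Its $K_L$ events,
however, have a $p_T$ distribution fixed by rotational invariance, which piles up at 209 MeV. If we
count the events near this value with a suitable negative weight, the particle drops out of the
KOTO count as well.

In this paper, we show that a single weight does this for all the masked masses at once, while
reproducing the NA62 efficiency for the others. The GN bound is thereby restored with its original
coefficient. We also replace the estimate in~\cite{FG} by upper bounds on the effect of the cuts
that hold for whole classes of dark sectors. These bounds show that a light intermediate state does
not by itself weaken \eq{GN}.

The experimental situation is the following. The NA62 data of 2016--2024 give~\cite{NA62}
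\be
\BR(K^+\to\pi^+\nu\bar\nu)=\left(9.6\,^{+1.9}_{-1.8}\right)\times10^{-11}\,, \label{NA62}
\ee
to be compared with the SM value $(7.86\pm0.61)\times10^{-11}$~\cite{SM}. KOTO finds~\cite{KOTO}
\be
\BR(K_L\to\pi^0\nu\bar\nu)<2.2\times10^{-9}\quad\mbox{90\% CL}\,, \label{KOTO}
\ee
and the proposed KOTO II aims at a single event sensitivity of order $10^{-12}$~\cite{KOTO2}.

Section II states our assumptions on the dark sector. Section III gives the distributions in the
missing mass and in $p_T$. The bounds in the presence of the cuts are derived in section IV, and
section V contains the conclusions.

\section{A general dark sector}

\subsection{Coupling the dark sector to the quarks}

We take the interaction
\be
{\cal H}=\sum_n {\cal O}_n\,{\cal D}_n+H.c.\,, \label{H}
\ee
where the ${\cal O}_n$ are hadronic operators with $\Delta S=1$ and $\Delta I=1/2$. Every bilinear
$\bar s\,\Gamma d$, with any number of derivatives and gluon fields, is of this kind. The
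${\cal D}_n$ are arbitrary operators made of dark fields and neutrinos.

We work at first order in ${\cal H}$ and assume that the states $X$ created by the ${\cal D}_n$
escape both detectors. The interactions within the dark sector can be of any strength. Outside
these assumptions are $\Delta I=3/2$ operators~\cite{He1,He2}, pions emitted at a second
dark-sector vertex~\cite{HKP,ZZZ,GPT} and particles that decay visibly in
flight~\cite{Kitahara}.

\subsection{Constraint from isospin}

Let $q=p_K-p_\pi$. We denote by $d\B_L$ and $d\B_+$ the branching ratios of $K_L\to\pi^0X$ and
$K^+\to\pi^+X$ in an interval $dq^2$, summed over $X$. They may contain lines as well as a
continuum. We need the argument of~\cite{GN} (see also~\cite{He1}) at fixed $q^2$, and repeat it in
that form.

For $\Delta I=1/2$ the amplitudes satisfy
\be
|A(K^0\to\pi^0X)|^2=\tfrac12\,|A(K^+\to\pi^+X)|^2\,,
\ee
and similarly for $\bar K^0$ and $K^-$. The $K_L$ is a normalized combination of $K^0$ and
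$\bar K^0$. The Cauchy-Schwarz inequality then gives
\begin{align}
|A(K_L\to\pi^0X)|^2\le\;&\tfrac12\,|A(K^+\to\pi^+X)|^2\nonumber\\
&+\tfrac12\,|A(K^-\to\pi^-X)|^2\,.
\end{align}
The sum over all $X$ with total momentum $q$ is a spectral projector of the momentum operator of
the invisible sector. It is the same for incoming and outgoing states, and it is invariant under
CPT. After this sum the two terms on the right are therefore equal, and
\be
d\B_L\le\kappa\;d\B_+\,. \label{local}
\ee
Dark states do not interfere with the SM neutrinos, so \eq{local} also holds for the dark
contribution alone.

In the isospin limit $\kappa=\tau_{K_L}/\tau_{K^+}=4.13$. Isospin breaking~\cite{MP} raises this to
the value $\kappa=4.3$ that we use. It also gives $\kappa$ a dependence on $q^2$ and on the operator
which, barring tuned cancellations, is of a few percent. For example, the ratio of the two $P$-wave
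phase spaces goes from 1.05 to 1.13 across the NA62 signal regions. We only use \eq{local} inside
these regions, far from the endpoint where the mass differences matter.

\section{The decay distributions}

The energy and momentum of the $\pi^0$ in the $K_L$ rest frame are
\be
E=\frac{m_K^2+m_\pi^2-q^2}{2m_K}\,,\qquad p=\sqrt{E^2-m_\pi^2}\,,
\ee
with $m_K=497.611$ MeV and $m_\pi=134.977$ MeV~\cite{PDG}. We use $p$ and $q^2$ interchangeably to
label the missing mass. The SM spectrum, normalized to one, is
\be
d\Phi\propto p^3\,|f_+(q^2)|^2\,dq^2\,,
\ee
and we describe any other spectrum by the function $g\ge0$ in
\be
d\B_L=g(q^2)\,d\Phi\,. \label{g}
\ee

\subsection{The spectrum of $K_L\to\pi^0Q\bar Q$}

In the model of~\cite{FG} the dark photon couples to the quarks through the dipole
$\bar s\sigma^{\mu\nu}d$, whose matrix element is proportional to
$f_T(q^2)\,(p_\pi^\mu p_K^\nu-p_\pi^\nu p_K^\mu)$. The dark current $J$ satisfies $q\cdot J=0$, so
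that
\be
\frac{q_\mu}{q^2}\left(p_\pi^\mu p_K^\nu-p_\pi^\nu p_K^\mu\right)J_\nu=-\,p_K\cdot J\,.
\ee
The pole of the dark photon cancels and leaves a contact interaction. The same cancellation is
known for the ordinary dipole in $K_L\to\pi^0e^+e^-$~\cite{BCIRS}.

Let $\beta=(1-4m_Q^2/q^2)^{1/2}$, and let $\vartheta$ be the angle between $Q$ and the pion in the
rest frame of the pair. The spin sum is
\be
\sum|p_K\cdot J|^2=2m_K^2\,p^2\,(1-\beta^2\cos^2\vartheta)\,,
\ee
which is the Dalitz density of~\cite{FG} in different variables. The phase space is proportional to
$p\,\beta\,dq^2\,d\cos\vartheta$. Including, as in~\cite{FG}, the Sommerfeld-Fermi factor
\be
\Omega=\frac{\xi}{1-e^{-\xi}}\,,\qquad \xi=\pi\alpha_D\,\frac{1+\beta^2}{\beta}\,,
\ee
where $\alpha_D$ is the dark fine structure constant, we find
\be
g(q^2)\propto\beta\,(3-\beta^2)\,\Omega\;\theta(q^2-4m_Q^2)\,. \label{gQ}
\ee
Here, and in all numerical values below, we take $|f_T|^2\propto|f_+|^2\propto1+b\,q^2$ with
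$b=2.7$ GeV$^{-2}$. For $q^2<0.08$ GeV$^2$ this reproduces within 3\% the squares of the pole forms
of $f_T$ and $f_+$, whose slopes are 1.1~\cite{Baum} and 1.3 GeV$^{-2}$~\cite{PDG}.

For small $m_Q$ and $\alpha_D$ the function $g$ is constant. The spectrum is then that of the SM,
and no cut can distinguish the two. For general values we need two properties, both of which use
the fact that $\xi$ decreases with $\beta$:
\begin{itemize}
\item \underline{$g$ is non-decreasing}. Above threshold it is proportional to
$(1+\beta^2)(3-\beta^2)/(1-e^{-\xi})$. The numerator grows with $\beta$ and the denominator falls.
\item \underline{$g/(q^2-q_*^2)$ is non-increasing} for $q^2>q_*^2\ge4m_Q^2$. The factors
$3-\beta^2$ and $\Omega$ decrease, and the logarithmic derivative of $\beta/(q^2-q_*^2)$ is
$$
\frac{1}{2(q^2-4m_Q^2)}-\frac1{2q^2}-\frac1{q^2-q_*^2}<0\,.
$$
\end{itemize}
Both properties survive a sum over fermions of different masses and charges.

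\subsection{The distribution in transverse momentum}

The Kaon has no spin and $X$ is summed over. The pion is therefore emitted isotropically, whatever
the dark sector is. Its momentum transverse to the beam is $p_T=p\sin\theta_\pi$, where
$\theta_\pi$ is the polar angle in the rest frame, and is not changed by the boost. At fixed $p$ it
is distributed as
\be
dP(p_T|p)=\frac{p_T\,dp_T}{p\,\sqrt{p^2-p_T^2}}\,,\qquad 0<p_T<p\,. \label{P}
\ee
A cut $p_T>t$ keeps the fraction
\be
k_t(p)=\frac{u_t}{p}\,,\qquad u_t=\sqrt{p^2-t^2}\;\theta(p-t)\,. \label{k}
\ee
In~\cite{FG} the cut is applied to $p$ itself, which overestimates the acceptance for heavy
invisible states.

\section{Including the experimental cuts}

The two signal regions of NA62 are~\cite{NA62,Mescia}
\begin{align}
\mbox{region 1:}&\quad 0\le q^2<0.010\;\mbox{GeV}^2\,,\nonumber\\
\mbox{region 2:}&\quad 0.026\le q^2<0.068\;\mbox{GeV}^2\,.
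\end{align}
The four edges correspond, in this order, to
\be
p_{0,1,2,3}=230.5,\;218.8,\;199.6,\;145.9\;\mbox{MeV}\,.
\ee
We call the interval between the two regions the gap, and that beyond region 2 the tail. KOTO
selects $130<p_T<250$ MeV~\cite{KOTO}, and the upper limit lies beyond $p_0$.

Let $a(p)\ge0$ be the NA62 efficiency. Each experiment converts its events into a branching ratio
by assuming the SM spectrum. The quantities they report are therefore
\be
\B_+^{\rm eff}=\frac1{\bar a}\int a\,d\B_+\,,\qquad
\B_L^{\rm eff}=\frac1{\bar k_t}\int k_t\,d\B_L\,,
\ee
with $\bar a=\int a\,d\Phi$ and $\bar k_t=\int k_t\,d\Phi$. By sharp cuts we mean the approximation
in which, as in~\cite{FG}, only the kinematic selection is retained: $a=1$ in the two regions and
$a=0$ elsewhere, and KOTO has a constant efficiency above $t$. Subsections A and D use this
approximation. The bound in subsection B holds for a general $a$, and is extended to a varying
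KOTO efficiency in subsection E.

\subsection{Event counting and GN bound}

\begin{table}[t]
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
 & $q^2$ [GeV$^2$] & $\int d\Phi$ & $\int k_{130}\,d\Phi$ & $\int k_{146}\,d\Phi$\\
\hline
region 1 & $0$--$0.010$ & 0.1889 & 0.1541 & 0.1436\\
gap & $0.010$--$0.026$ & 0.2529 & 0.1982 & 0.1812\\
region 2 & $0.026$--$0.0576$ & 0.3398 & 0.2357 & 0.1990\\
region 2 & $0.0576$--$0.068$ & 0.0716 & 0.0377 & 0.0204\\
tail & $>0.068$ & 0.1468 & 0.0191 & 0\\
\hline\hline
\end{tabular}
\caption{\small Fractions of the SM spectrum, without a cut on $p_T$ and with the cut at 130 and
146 MeV. They give $\bar a=0.6003$, $\bar k_{130}=0.6448$ and $\bar k_{146}=0.5442$.
\label{tab}}
\end{center}
\end{table}

From \eq{local} we have
\be
\B_L^{\rm eff}\le\kappa\,R\;\B_+^{\rm eff}\,, \label{R}
\ee
where
\be
R=\frac{\bar a}{\bar k_t}\,r[g]\,,\qquad r[g]=\frac{\int k_t\,g\,d\Phi}{\int a\,g\,d\Phi}\,.
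\ee
Thus $R$ is the factor by which the cuts weaken the GN bound.

The integrals we need are elementary. With $u=u_t$ and $M^2=m_\pi^2+t^2$, we have
$k_t\,d\Phi\propto(1+b\,q^2)(u^3+t^2u)\,dE$. Since $q^2$ is linear in $E$ and $E^2=u^2+M^2$, they
all reduce to $\int E\,u^n dE=u^{n+2}/(n+2)$ and
\be
I_n=\int u^n dE=\frac{E\,u^n-n\,M^2I_{n-2}}{n+1}\,, \label{In}
\ee
with $I_{-1}=\ln[(E+u)/M]$. The values are in Table~\ref{tab}.

The ratio $r$ of a sum of spectra cannot exceed the largest $r$ of its terms. A monotonic $g\ge0$
is a superposition of step functions with positive coefficients. To bound $r$ for all such spectra
it is therefore enough to examine the steps. We begin with $t=146$ MeV, for which the tail
contributes to neither experiment and $k_t<0.78$ everywhere.

Take the falling step $g=\theta(\sigma-q^2)$. For $\sigma$ in region 1 we have $r<0.78$. As
$\sigma$ crosses the gap only the numerator grows, and $r$ reaches
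$$
(0.1436+0.1812)/0.1889=1.72\,.
$$
Region 2 then adds to the numerator and the denominator in the ratio $k_t<0.78$, which cannot raise
$r$ above this value.

For the rising step $g=\theta(q^2-\sigma)$ the same argument runs from the other end. The maximum
is at $\sigma=0.010$ GeV$^2$, where
$$
r=\frac{0.1812+0.1990+0.0204}{0.3398+0.0716}=0.974\,.
$$

We say that $g$ has no peak if it is non-increasing up to some point and non-decreasing after it.
Such a $g$ is the sum of two non-negative monotonic functions. For $p_T>146$ MeV we conclude that
\be
R\le\left\{\begin{array}{ll}1.90&\mbox{if $g$ has no peak}\,,\\[2pt]
1.08&\mbox{if $g$ is non-decreasing}\,.\end{array}\right. \label{nopeak}
\ee
Up to rounding these constants are optimal, because the two steps attain them. The second line
covers \eq{gQ} for any number of dark fermions with any masses.

We now turn to the actual cut, $t=130$ MeV, for which $k_t<0.83$. A particle lighter than 100 MeV
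produced on shell has $r=k_t$ and thus $R\le0.77$. In this case the cuts make the GN bound
stronger.

For the dark fermions we must control the tail. Let all of them have $m_Q\le120$ MeV, the range
proposed in~\cite{FG}, and split the spectrum at $q_*^2=(240\;\mbox{MeV})^2=0.0576$ GeV$^2$. The
part below $q_*^2$ is a superposition of rising steps truncated at $q_*^2$. By the argument above
it has
$$
r\le(0.1982+0.2357)/0.3398=1.277\,.
$$
Above $q_*^2$ we write $g=(q^2-q_*^2)\,h$, where $h$ is non-increasing, and obtain from \eq{In}
\be
r_*\equiv\frac{\int_{q_*^2}k_t\,(q^2-q_*^2)\,d\Phi}{\int_{q_*^2}a\,(q^2-q_*^2)\,d\Phi}
=\frac{4.62\times10^{-4}}{3.57\times10^{-4}}=1.294\,.
\ee
The function $k_t-r_*a$ is negative between $q_*^2$ and $q_3^2=0.068$ GeV$^2$, and non-negative
beyond. Replacing $h$ by $h(q_3^2)$ can then only increase the integrand, and
\begin{align}
\int_{q_*^2}&(k_t-r_*a)\,g\,d\Phi\nonumber\\
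&\le h(q_3^2)\int_{q_*^2}(k_t-r_*a)(q^2-q_*^2)\,d\Phi=0\,.
\end{align}
Both parts have $r\le r_*$. For the spectrum in \eq{gQ} it follows that
\be
R\le1.21\qquad(m_Q\le120\;\mbox{MeV})\,, \label{RQ}
\ee
for any number of fermions and any value of $\alpha_D$.

With Gaussian errors, \eq{NA62} leaves at most $4.3\times10^{-11}$ (90\% CL) for the dark part of
$\B_+^{\rm eff}$. Hence
\be
\B_L^{\rm eff}(K_L\to\pi^0Q\bar Q)\lesssim2.2\times10^{-10}\,, \label{BQ}
\ee
ten times below the limit in \eq{KOTO}. It is this quantity, rather than the total branching ratio
given in~\cite{FG}, that determines the number of KOTO events.

A large $R$ is possible only for $120<m_Q<141$ MeV, the upper end being the mass at which the KOTO
acceptance closes. According to \eq{nopeak}, the resulting excess is confined to
$130<p_T<146$ MeV.

\subsection{A GN bound that survives the cuts}

A peak in the gap makes $R$ arbitrarily large~\cite{FHK}. We now drop every assumption on $g$.

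For $c>0$ we define the weight
\be
W_c(p_T)=\frac2\pi\left[\frac{c}{\sqrt{p_T^2-c^2}}+\arccos\frac{c}{p_T}\right] \label{W}
\ee
for $p_T>c$, and $W_c=0$ otherwise. Its average over the pion direction is a step function:
\be
\int W_c(p_T)\,dP(p_T|p)=\left\{\begin{array}{ll}1&p>c\,,\\0&p\le c\,.\end{array}\right.
\label{step}
\ee
The second case is immediate. In the first we insert \eq{P} and integrate the arccosine by parts.
The boundary terms vanish and we are left with
\begin{align}
&\frac{2c}{\pi p}\int_c^p\frac{dp_T}{\sqrt{p_T^2-c^2}}
\left[\frac{p_T}{\sqrt{p^2-p_T^2}}+\frac{\sqrt{p^2-p_T^2}}{p_T}\right]\nonumber\\
&\qquad=\frac{2cp}{\pi}\int_c^p\frac{dp_T}{p_T\sqrt{(p_T^2-c^2)(p^2-p_T^2)}}=1\,.
\end{align}
The last equality follows from the substitution $z=1/p_T^2$ and
\be
\int_{z_1}^{z_2}\frac{dz}{\sqrt{(z-z_1)(z_2-z)}}=\pi\,. \label{abel}
\ee

\eq{step} is an Abel inversion. The same inversion gives the sizes of spheres from their plane
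sections~\cite{Wicksell} and the rotational velocities of stars from their
projections~\cite{CM}. Event weights have also been used at colliders to remove the dependence on
an unknown boost~\cite{Kawabata}.

What matters here is that $W_c$ involves only events with $p_T>c$, and that the KOTO cut at 130 MeV
lies below $p_3$. The KOTO signal region thus determines the $K_L$ spectrum over the whole range
seen by NA62, although the missing mass of no single event is known.

Let $a(p)$ be any efficiency of bounded variation that vanishes up to a point above the KOTO cut.
We write it as $a(p)=\int_{c<p}da(c)$ and define
\be
w(p_T)=\int W_c(p_T)\,da(c)\,. \label{w}
\ee
For sharp cuts this is simply
\be
w=W_{p_3}-W_{p_2}+W_{p_1}\,.
\ee
By \eq{step}, the average of $w$ at fixed $p$ is $a(p)$. The two integrations can be interchanged
because $W_c\ge0$ has average at most one and $\int|da|$ is finite. The weighted $K_L$ events are
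then counted exactly as NA62 would count them:
\be
\B_L^w\equiv\frac1{\bar a}\int w(p_T)\,\frac{d\B_L}{dp_T}\,dp_T=\frac1{\bar a}\int a\,d\B_L\,.
\ee
Since $a\ge0$, \eq{local} gives our main result,
\be
\boxed{\;\B_L^w\le4.3\;\B_+^{\rm eff}\;} \label{main}
\ee
for every dark sector of section II.

The weight does not depend on the masses, spins or couplings of the dark states. For the SM
spectrum $\B_L^w$ is the ordinary branching ratio, and \eq{main} reduces to \eq{GN}. Identifying
$\B_+^{\rm eff}$ with \eq{NA62}, and taking its error to be Gaussian, we obtain
\be
\B_L^w<5.2\times10^{-10}\quad\mbox{90\% CL}\,. \label{number}
\ee

\subsection{The bound cannot be improved}

The argument applies to each part of the signal regions separately. Let
\be
N(c)=\int W_c(p_T)\,\frac{d\B_L}{dp_T}\,dp_T\,,\qquad p_3\le c\le p_0\,.
\ee
By \eq{step}, $N(c)$ is the $K_L$ branching ratio into $p>c$. It must satisfy
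\be
\begin{array}{ll}-dN\ge0&\mbox{for all $c$}\,,\\[2pt]
-dN\le\kappa\,d\B_+&\mbox{in regions 1 and 2}\,.\end{array} \label{complete}
\ee

These conditions are also sufficient. Take any dark contribution to the $K^+$ spectrum in the two
regions, and any dark contribution to the $p_T$ distribution between $p_3$ and $p_0$, that
satisfy them. We construct a model that gives both.

First, the positive spectrum $-dN$ reproduces the given $p_T$ distribution. Using
$k_t'(c)=t^2/(c^2\sqrt{c^2-t^2})$, an integration by parts and \eq{abel}, we have for $p_T>t$
\begin{align}
\int_t^{p_T}&k_t'(c)\,W_c(p_T)\,dc\nonumber\\
&=\frac2\pi\int_t^{p_T}\frac{c\,dc}{\sqrt{(c^2-t^2)(p_T^2-c^2)}}=1\,.
\end{align}
Since $k_t(t)=N(p_0)=0$, the rate that $-dN$ gives above any $t\ge p_3$ is
\be
-\int k_t\,dN=\int_t^{p_0}k_t'(c)\,N(c)\,dc=\int_t^{p_0}\frac{d\B_L}{dp_T}\,dp_T\,,
\ee
as required.

Second, consider stable real scalars $\phi_j$ with
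\be
{\cal H}=\sum_j\phi_j\,(y_j\,\bar sd+H.c.)\,.
\ee
The mass of $\phi_j$ and $|y_j|$ fix the position and the strength of a line in $d\B_+$. Neglecting
CP violation in mixing, the same line appears in $d\B_L$ multiplied by $\kappa\cos^2(\arg y_j)$.
Every pair of line spectra obeying \eq{local} is obtained in this way, and continuous spectra are
limits of these. In the gap we are free to choose $d\B_+=-dN/\kappa$.

Therefore \eq{complete} contains all that the assumptions of section II imply for the two
distributions. In particular, real couplings $y_j$ saturate \eq{main}.

The negative values of $w$ cannot be avoided. A non-negative weight that does not vanish below
$p_1$ receives a positive contribution from some line in the gap, which NA62 does not see. A
non-negative weight that does vanish there says nothing about region 2.

\subsection{A bound with three bins}

A slightly weaker bound needs only event counts. Let $\B_L[t,t']$ be the branching ratio with $p_T$
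between $t$ and $t'$, in MeV. For sharp cuts, every dark sector of section II obeys
\begin{align}
\B_L[146,194]&-2\,\B_L[194,208]+2\,\B_L[219,250]\nonumber\\
&\le0.66\,\kappa\,\bar a\;\B_+^{\rm eff}<2.1\times10^{-10}\,, \label{bins}
\end{align}
where the last number is at 90\% CL.

To see this, note that the average weight at fixed $p$ is
\be
\varphi=\frac{\psi}{p}+2\,k_{219}\,,\qquad\psi=u_{146}-3\,u_{194}+2\,u_{208}\,.
\ee
By \eq{local}, it is enough to show that $\varphi\le0.66\,a$.

Below 194 MeV we have $\varphi=k_{146}\le0.659$, which vanishes in the tail. Between 194 and 208
MeV the function $\psi$ decreases, because $u_{194}<u_{146}$. Hence $\varphi\le0.659$ in all of
region 2. Between 208 MeV and $p_0$ it increases, because
\be
\frac{u_{194}}{p}\,\frac{d\psi}{dp}=\frac{u_{194}}{u_{146}}+2\,\frac{u_{194}}{u_{208}}-3
\ee
and the first two terms exceed 0.506 and 2.506, respectively. The maximum of $\psi$ in the gap is
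then at one of the ends, where $\psi(p_2)=-5.2$ MeV and $\psi(p_1)=-4.8$ MeV. Thus $\varphi<0$
throughout the gap. Finally, in region 1 we have $\psi\le\psi(p_0)=3.6$ MeV and $k_{219}\le0.312$,
so that $\varphi<0.65$. This proves \eq{bins}.

For a signal with the SM shape, \eq{In} gives the fractions 0.544, 0.199, 0.103 and 0.040 above the
four thresholds. The left side of \eq{bins} is then $0.233$ times the branching ratio, and the
bound is weaker than \eq{main} by a factor 1.7. With $n$ signal events above 130 MeV and no
background, the relative Poisson error of the left side is about $3/\sqrt n$. The test needs about a
hundred events, which KOTO II would collect for any signal that exceeds the GN bound.

\subsection{Detector effects}

The singularity of $W_c$ at $p_T=c$ comes from the sharp edge of the cut. Since
$\int_0^{p_T}W_c\,dc=4p_T/\pi$, a smooth NA62 efficiency gives
\be
|w(p_T)|\le\frac4\pi\,p_T\,\max|a'|\,,
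\ee
and the weighted count has finite variance.

\eq{main} also survives a KOTO efficiency that depends on the unmeasured $p$. Let $\epsilon(x,y)$
be this efficiency at $x=p_T^2$ and $y=p^2$, averaged over all other variables. We assume that it
is twice continuously differentiable, with $\epsilon(x,x)>0$, from the lower end of the support of
$a$ up to $p_0$. We can then write
\be
\epsilon(x,y)=\epsilon(x,x)\left[1+(y-x)\,e(x,y)\right]\,,
\ee
with $e$ continuously differentiable.

We give each recorded event the weight $\int W_c(p_T)\,d\nu(c)/\epsilon(x,x)$, where $\nu$ is to be
determined. By \eq{step}, the average weight per decay at fixed $p$ is
$\int_{c<p}[1+G(c,p)]\,d\nu(c)$, with
\be
G(c,p)=\frac1p\int_c^pW_c(p_T)\,e\,\sqrt{p^2-p_T^2}\;p_T\,dp_T\,.
\ee
This function vanishes at $p=c$. Its derivative is
\be
\partial_pG=\int W_c\left[p\,e+p\,(p^2-p_T^2)\,\partial_p\frac ep\right]dP(p_T|p)\,.
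\ee
The bracket is bounded by a constant $C$, so that $|\partial_pG|\le C$ by \eq{step}. The average
weight equals $a(p)$ if
\be
d\nu(p)+dp\int_{c<p}\partial_pG(c,p)\,d\nu(c)=da(p)\,.
\ee
This is a Volterra equation of the second kind. The $j$-th term of its iterative solution has total
variation at most $(Cp_0)^j/j!$ times that of $a$, and the series converges. A weight for which
\eq{main} holds therefore exists, and it depends only on the two detectors.

We have not included the resolution in $p_T$, to which the size of the beam contributes. If the
error on $p_T$ is at most $\delta$, \eq{bins} remains true after raising the thresholds at 146, 208
and 219 MeV by $\delta$ and lowering that at 194 MeV by $\delta$, because no event can then gain
weight. Finding the best weight for the actual resolution requires the detector response, and we
have not attempted it.

\section{Conclusions}

The different cuts of NA62 and KOTO can be compensated exactly. Once the $K_L$ events are weighted
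as in \eq{w}, the GN bound holds with its usual coefficient for every invisible sector produced at
first order by a $\Delta I=1/2$ interaction. Its differential form, \eq{complete}, is necessary and
sufficient.

Without the weights, and for sharp cuts, the room for an apparent violation is small unless the
spectrum has a peak or lies at the edge of the KOTO acceptance. Dark fermions lighter than 120 MeV
coupled to a massless dark photon gain at most a factor 1.21, and their signal lies an order of
magnitude below the present KOTO limit.

A peak in the gap can still give a large unweighted signal, and must be constrained by dedicated
searches~\cite{NA62X}. Should an excess appear in $K_L\to\pi^0\nu\bar\nu$, Eqs.~(\ref{main}) and
(\ref{bins}) test its origin without reference to a model. If either is violated, the excess cannot
be attributed to the kinematic cuts.

\end{document}
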